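\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\mathop{\rm ord}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{defi}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Example}{Example}

\title{A Short Proof of the Desingularization Theorem\\
for Linear Difference Equations\\ with Polynomial Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a linear difference operator whose coefficients are
polynomials. Abramov, Barkatou and van Hoeij showed how to compute a left
multiple of $L$, again with polynomial coefficients, whose only
singularities are non-apparent singularities of $L$. Their proof rests on
an existence theorem for meromorphic solutions due to Ramis, Barkatou and
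Immink. We give a short proof that quotes no such theorem. The solutions
that are needed are written down as one explicit series, and their poles
are read off from its terms.
\end{abstract}

\section{Introduction}
\label{intro}

A solution of a linear difference equation can be continued to the left or
to the right by means of the equation itself. Each step involves a division
by the trailing or by the leading coefficient, and so may create a pole. At
some roots of these coefficients no pole is ever created. Desingularization
removes such roots, at the cost of raising the order of the equation.

Let $E$ be the shift, $Ey(z)=y(z+1)$, let $\N=\{0,1,2,\dots\}$, and let
\begin{equation}
\label{eqL}
L=a_d(z)E^d+\cdots+a_1(z)E+a_0(z)\in\C[z,E],\qquad a_0a_d\neq0 .
\end{equation}
We write $\ord L=d$. A {\em left multiple} of $L$ is an operator $QL$ with
$Q\in\C(z)[E]$; it annihilates every meromorphic solution of $L$. The
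following terminology is that of \cite{ABH}.

\begin{defi}
The {\em $t$-singularities} of $L$ are the roots of $a_0(z)$, and its
{\em $l$-singularities} are the roots of $a_d(z-d)$.
\end{defi}

\begin{defi}
A function meromorphic on $\C$ is {\em right-holomorphic} if the real parts
of its poles are bounded above, and {\em left-holomorphic} if they are
bounded below. A $t$-singularity $p$ of $L$ is {\em apparent} if all
right-holomorphic solutions of $L(y)=0$ are holomorphic at $p$. An
$l$-singularity $p$ is {\em apparent} if all left-holomorphic solutions are
holomorphic at $p$.
\end{defi}

\begin{defi}
Let $\tilde L\in\C[z,E]$ be a left multiple of $L$ whose coefficient of
$E^0$ is non-zero. It is a {\em $t$-desingularization} of $L$ if each of
its $t$-singularities is a non-apparent $t$-singularity of $L$. An
{\em $l$-desingularization} is defined in the same way with
$l$-singularities. An {\em $lt$-desingularization} is both at once.
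\end{defi}

In \cite{ABH} the coefficients of an operator are assumed to have no common
factor. We do not need this assumption, and cancelling a common factor from
$\tilde L$ can only delete singularities. If $d=0$ we can take
$\tilde L=1$, so from now on $d\geq1$.

The main theorem of \cite{ABH} says that every $L$ has an
$lt$-desingularization, which can be constructed effectively. We prove it
as Theorem~\ref{main}. The difficulty is analytic: to show that a
singularity which survives the construction is not apparent, one has to
produce a solution with a pole there. In \cite{ABH} this is done by quoting
a theorem of Ramis, Barkatou and Immink, and then analysing linear
relations among the Taylor coefficients of the solutions of a deformed
equation.

We replace both steps by the single series (\ref{series}). It is a
Poincar\'e series with a Gaussian weight, arranged so that at most one of
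its terms has a pole at any given point (Proposition~\ref{poles}). The only
result of analysis that we use is that a uniform limit of holomorphic
functions is holomorphic. The algorithms are those of \cite{ABH}; what is
new is the proof that they are correct. Earlier work is discussed in
Section~\ref{previous}.

\section{The matrices $A_k$ and the series $Y$}

\subsection{The matrices $A_k$}

Consider the $d\times d$ companion matrix
\[
A(z)=\begin{pmatrix}
-a_1/a_0&\cdots&-a_{d-1}/a_0&-a_d/a_0\\
1& &0&0\\
 &\ddots& &\vdots\\
0& &1&0
\end{pmatrix}.
\]
Both $a_0A$ and $a_dA^{-1}$ have polynomial entries. A column $Y$ satisfies
\begin{equation}
\label{system}
Y(z)=A(z)\,Y(z+1)
\end{equation}
if and only if $Y=(y,Ey,\dots,E^{d-1}y)^T$ with $L(y)=0$. Put $A_0=I$ and,
for $k\geq1$,
\[
A_k(z)=A(z)A(z+1)\cdots A(z+k-1),\qquad
A_{-k}(z)=A(z-1)^{-1}\cdots A(z-k)^{-1}.
\]
Then for every $k\in\Z$
\begin{equation}
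\label{cocycle}
A_{k+1}(z)=A(z)\,A_k(z+1)=A_k(z)\,A(z+k).
\end{equation}
For $n\geq1$, let $(r_0,\dots,r_{d-1})$ be the first row of $A_n$, and set
\[
M_n=1-r_0E^n-r_1E^{n+1}-\cdots-r_{d-1}E^{n+d-1}\in\C(z)[E].
\]

\begin{Proposition}
\label{multiple}
The operator $M_n$ is a left multiple of $L$.
\end{Proposition}
\noindent{\bf Proof:}
For the column of operators $V=(1,E,\dots,E^{d-1})^T$ we have
$V-AEV=(a_0^{-1}L,0,\dots,0)^T$. Multiply on the left by $A_kE^k$ and use
(\ref{cocycle}): the entries of $A_kE^kV-A_{k+1}E^{k+1}V$ are left
multiples of $L$. Summing over $0\leq k<n$ gives the same for $V-A_nE^nV$,
whose first entry is $M_n$. \qed

\subsection{A solution with known poles}

\begin{Proposition}
\label{poles}
For every $q\in\C$ there is a $d\times d$ matrix $Y$, meromorphic on $\C$
and satisfying {\rm(\ref{system})}, such that:
\begin{enumerate}
\item[a)] all poles of $Y$ lie in $q+\Z$;
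\item[b)] for each $k\in\Z$, an entry of $Y$ has a pole at $q-k$ if and
only if the same entry of $A_k$ has a pole at $q-k$.
\end{enumerate}
\end{Proposition}
\noindent{\bf Proof:}
Let $s_1,\dots,s_\nu$ be the roots of $a_0a_d$, repeated according to
multiplicity, and let
\[
w(z)=\prod_{j=1}^{\nu}\bigl(1-e^{2\pi i(z-s_j)}\bigr).
\]
This function has period $1$, and its order of vanishing at a point $z_0$
is the number of indices $j$ with $s_j\in z_0+\Z$. A common denominator of
the entries of $A_k$ is $a_0(z)\cdots a_0(z+k-1)$ if $k>0$, and
$a_d(z-1)\cdots a_d(z+k)$ if $k<0$. The shifts in each product are
distinct, so its order at $z_0$ is at most that of $w$. Hence all the
matrices $B_k=wA_k$ are entire.

Let $\mu\geq0$ be the order of $w$ at $q$, and define
\begin{equation}
\label{series}
Y(z)=\sum_{k\in\Z}B_k(z)\,g(z+k),\qquad
g(z)=\frac{e^{-z^2}}{(z-q)^{\mu}} .
\end{equation}

{\em Convergence.}
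Fix a closed disc $D$ and a submultiplicative matrix norm. Since $A$ and
$A^{-1}$ are rational, there is a $c>0$ such that
$\|A(z+k)^{\pm1}\|\leq|k|^c$ for $z\in D$ and all large $|k|$. By
(\ref{cocycle}) we have $B_{k+1}(z)=B_k(z)A(z+k)$. Induction on $k$,
upwards and downwards, gives the first of the estimates
\[
\|B_k(z)\|\leq e^{O(|k|\log|k|)},\qquad
|g(z+k)|\leq e^{-k^2+O(|k|)}\qquad(z\in D,\ |k|\to\infty),
\]
and the second is clear. So, apart from finitely many terms,
(\ref{series}) is a series of holomorphic functions that converges
absolutely and uniformly on $D$. Thus $Y$ is meromorphic on $\C$.

{\em The equation.}
By (\ref{cocycle}) and the periodicity of $w$ we have
$A(z)B_k(z+1)=B_{k+1}(z)$. Therefore
\[
A(z)Y(z+1)=\sum_{k\in\Z}B_{k+1}(z)\,g(z+k+1)=Y(z).
\]

{\em The poles.}
The term of index $k$ in (\ref{series}) is holomorphic except possibly at
$q-k$. This proves a). It also shows that
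\[
Y(z)-w(z)g(z+k)\,A_k(z)
\]
is holomorphic at $q-k$. By the choice of $\mu$, the scalar factor
$w(z)g(z+k)$ is holomorphic and non-zero at $q-k$. This proves b). \qed

\section{Construction of a desingularization}

\subsection{The operator $M_n$ at an apparent singularity}

\begin{Proposition}
\label{key}
Let $p$ be an apparent $t$-singularity of $L$, and let $n\geq1$ be such
that $a_d$ has no root in $p+n+\N$. Then no coefficient of $M_n$ has a pole
at $p$.
\end{Proposition}
\noindent{\bf Proof:}
Let $Y$ be given by Proposition~\ref{poles} with $q=p+n$. For $k\geq1$ the
matrix $A_{-k}$ is holomorphic at $q+k$, because $a_d$ does not vanish at
$q,\dots,q+k-1$. By a) and b), $Y$ is holomorphic for $\re z>\re q$. So the
entries of its first row are right-holomorphic solutions of $L(y)=0$. As
$p$ is apparent, they have no pole at $p=q-n$. By b), neither has the first
row of $A_n$. \qed

\subsection{Trailing and leading singularities separately}
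\label{separately}

The following is algorithm {\tt t-desing} of \cite{ABH} in our notation.

\medskip
\noindent{\bf Input:} An operator $L$ as in (\ref{eqL}).\\
{\bf Output:} A $t$-desingularization $L_t$ of $L$.
\begin{enumerate}
\item Let $n$ be the least positive integer such that $a_0(z)$ and
$a_d(z+k)$ are coprime for all integers $k\geq n$.
\item Compute $M_n$ and the least common denominator $b\in\C[z]$ of its
coefficients.
\item Compute $u,v\in\C[z]$ such that $ua_0+vb$ is the monic greatest
common divisor of $a_0$ and $b$.
\item Return $L_t=uL+vbM_n$.
\end{enumerate}
Step 1 amounts to finding the integer roots $k$ of the resultant of
$a_0(z)$ and $a_d(z+k)$ with respect to $z$. The other steps use only
rational operations.

\begin{Theorem}
\label{trailing}
The operator $L_t$ is a $t$-desingularization of $L$.
\end{Theorem}
\noindent{\bf Proof:}
It has polynomial coefficients, and it is a left multiple of $L$ by
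Proposition~\ref{multiple}. Its coefficient of $E^0$ is
$ua_0+vb=\gcd(a_0,b)$. A root $p$ of this polynomial is a $t$-singularity
of $L$ and a pole of some coefficient of $M_n$. By Step 1, $a_d$ has no
root in $p+n+\N$. So $p$ is not apparent, by Proposition~\ref{key}. \qed

\begin{Example}
For $L=(z-2)E-z$ we have $A=(z-2)/z$ and $n=3$, so that
\[
M_3=1-\frac{(z-1)(z-2)}{(z+1)(z+2)}\,E^3,\qquad b=(z+1)(z+2).
\]
With $u=(z+3)/2$ and $v=1/2$ we obtain
\[
L_t=1+\tfrac12(z+3)(z-2)E-\tfrac12(z-1)(z-2)E^3 .
\]
\end{Example}

As in \cite{ABH}, leading singularities are handled by a reflection. Let
$\phi$ be the automorphism $z\mapsto-z$, $E\mapsto E^{-1}$ of
$\C(z)[E,E^{-1}]$. For $L$ as in (\ref{eqL}) put
\[
L^*=E^d\phi(L)=\sum_{j=0}^d a_{d-j}(-z-d)\,E^j .
\]
Then $L^{**}=L$, and $y(z)$ is a solution of $L$ exactly when $y(-z)$ is a
solution of $L^*$. Hence $p$ is an $l$-singularity of $L$ if and only if
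$-p$ is a $t$-singularity of $L^*$, and one is apparent if and only if the
other is. Left multiples are preserved, since
\[
(QL)^*=\bigl(E^{d+\ord Q}\phi(Q)E^{-d}\bigr)L^*
\]
and the first factor lies in $\C(z)[E]$. So Theorem~\ref{trailing}, applied
to $L^*$, shows that $L_l=\bigl((L^*)_t\bigr)^*$ is an
$l$-desingularization of $L$.

\subsection{Both kinds of singularities at once}

The last step is also taken from \cite{ABH}.

\begin{Theorem}
\label{main}
{\rm(The main theorem.)}
Every operator $L$ as in {\rm(\ref{eqL})} has an $lt$-desingularization,
namely
\[
\tilde L=L_t+E^mL_l,\qquad m=\max\{1,\ \ord L_t-\ord L_l+1\}.
\]
If all singularities of $L$ are apparent, then the trailing and the leading
coefficient of $\tilde L$ are both $1$.
\end{Theorem}
\noindent{\bf Proof:}
The operator $\tilde L$ lies in $\C[z,E]$ and is a left multiple of $L$.
Since $m\geq1$, it has the same trailing coefficient as $L_t$. Let
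$h(z)E^\ell$ be the leading term of $L_l$. Since $\ell+m>\ord L_t$, the
leading term of $\tilde L$ is $h(z+m)E^{\ell+m}$. Its $l$-singularities are
therefore the roots of $h(z-\ell)$, which are the $l$-singularities of
$L_l$. This proves the first claim.

If all singularities of $L$ are apparent, then the trailing coefficients of
$L_t$ and of $(L^*)_t$ are monic polynomials without roots. So both are
$1$, and hence $h=1$ as well. \qed

\section{A by-product, and previous work}

\subsection{Fundamental systems in a half-plane}
\label{byproduct}

Although we did not need it, the existence theorem quoted in
\cite[Theorem~1]{ABH} also follows from the series (\ref{series}).

\begin{Proposition}
Suppose that $a_0a_d$ has no root in $q+\N$. Then $L(y)=0$ has meromorphic
solutions $F_1,\dots,F_d$ that are holomorphic in every right half-plane
free of roots of $a_0$, and such that the matrix
$\bigl(F_j(z+k-1)\bigr)_{1\leq k,j\leq d}$ is holomorphic and invertible at
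every point of $q+\N$.
\end{Proposition}
\noindent{\bf Proof:}
In the proof of Proposition~\ref{poles}, append $q$ to the list
$s_1,\dots,s_\nu$ before defining $w$ and $\mu$. That proof is unaffected,
and now every $B_k$ vanishes at $q$. So all terms of (\ref{series}) with
$k\neq0$ vanish at $q$, and $Y(q)$ is a non-zero multiple of $I$. By
(\ref{system}), $Y$ is holomorphic and invertible at each point of $q+\N$.
By a) it is right-holomorphic, and by (\ref{system}) again it is
holomorphic in every right half-plane free of roots of $a_0$. Take for
$F_1,\dots,F_d$ the first row of $Y$; the matrix in the statement is then
$Y$. \qed

\subsection{Previous work}
\label{previous}

Desingularization of difference operators was introduced by Abramov and van
Hoeij \cite{AH}. Theorems~\ref{trailing} and \ref{main} are due to Abramov,
Barkatou and van Hoeij \cite{ABH}. So are the operator $M_n$ (called $L_2$
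there), the choice of $n$, the gcd step, the reflection and the sum
$L_t+E^mL_l$. To see that $M_n$ has no pole at an apparent singularity,
they replace $z$ by $z+\varepsilon$ in $L$ and study a system
$C_{q,\sigma}(L)$ of linear relations and a set $R_{q,\sigma}(L)$ of
rational functions. They then apply the existence theorem of
Section~\ref{byproduct}, which they attribute to Ramis, Barkatou and Immink
and take from \cite{Im}. Propositions~\ref{poles} and \ref{key} above
replace this whole argument, the quoted theorem included.

The closest later work is that of Barkatou and Jaroschek \cite{BJ} on first
order systems. They relate poles of solutions to products of shifted
coefficient matrices such as our $A_k$, and they too obtain their solutions
from the theorem of Ramis. Solutions of difference systems can also be
obtained from holomorphic vector bundles, as in Praagman's work \cite{Pr},
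or from a Riemann--Hilbert problem, as in Krichever's \cite{Kr}. Chen,
Kauers and Singer \cite{CKS} give a simple desingularization method for
general Ore operators, which Zhou and van Hoeij \cite{ZH} speed up for
recurrences. In these two papers the singularities to be removed are
defined algebraically, by the existence of a suitable left multiple. That
the apparent singularities in the analytic sense are among them is the
point proved here.

Solving a functional equation by summing the translates of a rapidly
decreasing function, each multiplied by the appropriate matrix, is a
classical idea. It underlies theta series and Poincar\'e's zeta-Fuchsian
series \cite{Po}. Cancelling poles by a periodic factor is equally
standard. Our contribution is to combine the two in (\ref{series}), so that
the poles of the sum are exactly those described in
Proposition~\ref{poles}. We know of no earlier use of such a series for
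desingularization.

\end{document}
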